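\documentclass[pre,onecolumn,groupedaddress,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Soliton resolution for the fractional saturable impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time dynamics of a fractional 1D lattice with a saturable impurity, in the bulk or at the surface. For every impurity strength $\chi>0$ and every fractional exponent $s<s_0(\chi)$, we prove that \emph{every} excitation of finite power, however large, splits into at most one nonlinear bound state and freely propagating radiation. For all $0<s\le1$ we classify the bound states at every power and prove that all those lying off the band are asymptotically stable in $\ell^2$. We also find the exact selftrapping curve at small exponents. In units of the hopping, the fraction of a unit single-site excitation that stays forever on the impurity tends, as $s\to0$, to $0$ for $0<\chi\le1$, to $\chi-1$ for $1\le\chi\le2$, and to $1$ for $\chi\ge2$ or $\chi<0$.
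\end{abstract}

\maketitle

\noindent{\bf 1.\ Introduction}.\\
A defect in a lattice can hold part of an excitation while the rest travels away. For a linear defect the spectral theorem says how: the projection on the bound state stays and everything else is radiated. The corresponding statement for a nonlinear system, that every solution separates into stationary modes and free waves, is called soliton resolution. On a lattice it can fail even for small data, because the harmonics of a localized oscillation may all miss the bounded band of propagating frequencies \cite{cuccagna,maeda}.

The positive results known to us for nonintegrable Schr\"odinger lattices are local. Small solitons bound to a potential are asymptotically stable \cite{small}. Closest to our problem, Kopylova \cite{kopylova} treated the standard chain with one nonlinear site. She proved resolution, with a rate, for data that are close in a weighted $\ell^1$ norm to a bound state satisfying a spectral condition. For large data, general Schr\"odinger scattering theory separates a free wave from a remainder, but does not show that the remainder is stationary (see \cite{soffer} and references therein). Komech and Komech \cite{komech} proved attraction of all solutions to the set of stationary modes for a Klein--Gordon field with a point nonlinearity. We borrow their observation that a finite conserved quantity controls the in-band part of the time spectrum. Their next step uses the boundedness of the set of non-propagating frequencies, which fails on a lattice.

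A fractional Laplacian \cite{ciaurri} adds long-range hopping, and at small exponents it makes most of the band nearly flat \cite{molina19}. Molina \cite{molina22}, extending his study of the standard chain \cite{molina18}, applied lattice Green functions to a saturable impurity in this setting. At unit power he reported one bulk bound state for every impurity strength and a minimum strength at the surface. From simulations and a formal limit he also reported complete confinement as $s\to0$, at any strength.

In this work we prove soliton resolution for that model, with no restriction on the initial data, when $\chi>0$ and $s$ is small. To our knowledge no such theorem was available for a Schr\"odinger lattice whose nonlinear impurity supports bound states. We also obtain all bound states and their stability for every $s$, and the limiting selftrapping curve. These results correct two conclusions of Ref.~\cite{molina22}: the bulk impurity can have a threshold, and confinement at small $s$ is incomplete for $0<\chi<2$.

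\medskip
\noindent{\bf 2.\ The model}.\\
We set the hopping to one, place the impurity at $n=0$, and denote by $\delta$ the unit vector at that site. With $p=-i\,d/dt$, the amplitudes $C=(C_n)$ obey
\be
pC=H_0C+\epsilon(\rho)\,u\,\delta,\qquad H_0=2-(-\Delta)^s,\qquad u=C_0,\quad \rho=|u|^2,\quad \epsilon(\rho)=\frac{\chi}{1+\rho},\label{model}
\ee
where $0<s\le1$ and $\chi\ne0$. For the bulk impurity, $\Delta$ is the discrete Laplacian on $\mathbb Z$. For the surface impurity it is the Laplacian on $n\ge0$ with $C_{-1}=0$, which gives the image Green function of Ref.~\cite{molina22}. Every statement below covers both cases unless one is named.

The power $N=\|C\|^2$ and the energy $\mathcal H=\langle C,H_0C\rangle+\chi\ln(1+\rho)$ are conserved, so all solutions in $\ell^2$ are global. A bound state is a nonzero solution $e^{i\lambda t}\phi$ with $\phi\in\ell^2$. We say that a solution \emph{resolves} if
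\be
\big\|C(t)-e^{i\theta(t)}\phi-e^{itH_0}C^{\rm out}\big\|\to0\qquad(t\to\infty)\label{resolve}
\ee
for some real $\theta(t)$, some $C^{\rm out}\in\ell^2$, and some $\phi$ that is a bound state or zero. Then $\rho(t)$ tends to $\rho_\infty=|\phi_0|^2$.

\smallskip
{\em Green function}.\ The spectrum of $H_0$ is absolutely continuous and fills the band $[a,2]$, with $a=2-4^s$. Let $\xi(k)=4\sin^2(k/2)$, and let $m(k)=1/\pi$ in the bulk and $m(k)=(2/\pi)\sin^2k$ at the surface. Then
\be
G(z)=\langle\delta,(z-H_0)^{-1}\delta\rangle=\int_0^\pi\frac{m(k)\,dk}{z-2+\xi(k)^s}=\int_a^2\frac{\sigma(x)\,dx}{z-x},\label{G}
\ee
where, with $E=2-x$,
\be
\sigma_{\rm bulk}=\frac{E^{1/(2s)-1}}{\pi s\sqrt{4-E^{1/s}}},\qquad
\sigma_{\rm surf}=\frac{E^{3/(2s)-1}\sqrt{4-E^{1/s}}}{2\pi s}.\label{dos}
\ee
A real argument $x$ will always mean $x-i0$. Write $H_0\delta=e_0\delta+g$ with $g\perp\delta$, and let $H_1$ be the compression of $H_0$ to $\delta^\perp$. The Schur complement formula gives
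\be
D(z)\equiv1/G(z)=z-e_0-\Sigma(z),\qquad \Sigma(z)=\langle g,(z-H_1)^{-1}g\rangle .
\ee

Inside the band $\sigma$ is smooth and positive, so $G$ is smooth there and $\im G=\pi\sigma>0$. At an edge $x_0$, $\sigma$ equals $|x-x_0|^\alpha$ times a positive H\"older function. By the classical theory of Cauchy integrals \cite{musk}, $G$ is H\"older continuous near $x_0$ if $\alpha>0$, and then $G(x_0)\neq0$ by Eq.~(\ref{G}). Otherwise $|G|$ is comparable to $|z-x_0|^\alpha$ if $\alpha<0$, and to $|\ln|z-x_0||$ if $\alpha=0$. In all cases $\Sigma$ is continuous on the closed lower half-plane and vanishes at infinity. We put $M=\sup|\Sigma|$. The spectral measure of $H_1$ for the vector $g$ is therefore $S(x)^2dx$, where
\be
\pi S^2=\im\Sigma,\qquad S=|D|\sqrt\sigma>0\ \text{ on }(a,2),\qquad S=0\ \text{ elsewhere}.
\ee
At the lower edge $\alpha=-1/2$ in the bulk and $\alpha=1/2$ at the surface. In both cases
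\be
S(x)^2\asymp(x-a)^{1/2},\qquad \Sigma(x)-\Sigma(a)=O\big((x-a)^{1/2}\big)\qquad(x\downarrow a).\label{edge}
\ee

Outside the band $D$ is real, and
\be
D'(\lambda)=1+\int\frac{S(x)^2\,dx}{(\lambda-x)^2}\label{Dprime}
\ee
grows as $\lambda$ approaches the band. Thus $D$ is increasing and concave from $[2,\infty)$ onto $[\chi_+,\infty)$, and increasing and convex from $(-\infty,a]$ onto $(-\infty,-\chi_-]$. Here $\chi_+=D(2)\ge0$ and $\chi_-=-D(a)\ge0$. We write $\chi_c=\chi_\pm$ according to the sign of $\chi$.

For $x\le a$ we have $\Sigma(a)\le\Sigma(x)\le0$, and the three terms in $D(x)=D(a)+(x-a)+[\Sigma(a)-\Sigma(x)]$ are all nonpositive. Hence
\be
|\Sigma(a)|+\chi_-=e_0-a,\qquad |x-a|\le|D(x)|,\qquad |\Sigma(x)-\Sigma(a)|^2\le(e_0-a)\,|D(x)|\qquad(x\le a).\label{below}
\ee

Let $\mathcal K$ be the cyclic subspace generated by $g$ and $H_1$. On its complement in $\delta^\perp$, $H_1$ coincides with $H_0$, so $H_1$ is absolutely continuous. Since $H_0$ differs from $e_0\oplus H_1$ by an operator of rank two, the Kato--Rosenblum theorem \cite{kato} shows that every $e^{itH_1}\eta$ equals some $e^{itH_0}C^{\rm out}+o(1)$. It is therefore enough to prove Eq.~(\ref{resolve}) with $H_1$ in place of $H_0$.

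\smallskip
{\em Small exponents}.\ We claim that as $s\to0$, for each fixed $\tau>0$,
\be
a,\,e_0\to1,\qquad M\to0,\qquad G-\frac1{x-1}\to0\ \text{ and }\ \Sigma\to0\ \text{ in }C^3\big(\{|x-1|\ge\tau\}\big),\label{smalls}
\ee
and that $S\in C^3((a,\infty))$ for small $s$.

Since $\xi^s\to1$ for $k\neq0$, the measure $\sigma\,dx$ concentrates at $1$. Its mean $e_0$ tends to $1$ and its variance $\|g\|^2$ tends to $0$. Split $\sigma$ with a smooth cutoff that equals one for $|x-1|\le\tau/4$ and vanishes for $|x-1|\ge\tau/2$. On $|x-1|\ge\tau$, the inner part contributes $1/(x-1)+o(1)$ to $G$, with all derivatives. For small $s$ the outer part lives in $E\le1-\tau/4$, so by Eq.~(\ref{dos}) it tends to zero in $C^5(\mathbb R)$, and its Cauchy integral tends to zero in $C^3$. This proves the claim for $G$, and for $\Sigma$ on bounded sets. For $|x|\ge4$ we use $|\Sigma^{(j)}|\le j!\,\|g\|^2$. The claim for $S=|D|\sqrt\sigma$ follows because $\sqrt\sigma$ vanishes to order at least $1/(4s)-1/2$ at $x=2$.

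It remains to bound $M$, which by the maximum principle is attained on the band. Write $E=e^{sl}$. Since $0<1/v-1/(e^v-1)<1$ for real $v$, Eq.~(\ref{G}) gives
\be
\Big|E\,G(x)-\frac{\mathcal G(l)}s\Big|\le1,\qquad \mathcal G(l)=\int_0^\pi\frac{m(k)\,dk}{\ln\xi(k)-l-i0}.
\ee
The function $\mathcal G$ does not depend on $s$. It is the Cauchy integral of a density that is smooth and positive on $(-\infty,\ln4)$, has exponent $\mp1/2$ at $\ln4$, and decays exponentially, with its derivative, at $-\infty$. As before, $1/\mathcal G$ is continuous on $(-\infty,\ln4]$, and $l\,\mathcal G(l)\to-1$ as $l\to-\infty$. So $|\mathcal G|\ge c/(1+|l|)$ for some $c>0$, and $E|G|\ge c/(s+|\ln E|)-1$. For small $s$ and $\tau$, it follows that $D$, and hence $\Sigma$, is $O(\tau)+o(1)$ on the part $|x-1|\le\tau$ of the band. As $\tau$ is arbitrary, $M\to0$.

\smallskip
{\em Eliminating the lattice}.\ For functions of time, $\|\cdot\|$ is the $L^2(\mathbb R)$ norm, $\hat v(\omega)=\int e^{-i\omega t}v\,dt$, and $F(p)$ multiplies $\hat v$ by $F(\omega)$. We write $v_I$ for $v$ times the indicator function of an interval $I$, and $v_T$ when $I=[0,T]$. With $C=u\delta+\psi$, Eq.~(\ref{model}) becomes
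\be
pu=(e_0+\epsilon)u+\langle g,\psi\rangle,\qquad \psi(t)=e^{itH_1}\big[\psi(0)+i\,\widehat{u_t}(H_1)g\big].\label{split}
\ee
By Plancherel's theorem, $\int|\langle g,e^{itH_1}\eta\rangle|^2dt\le2M\|\eta\|^2$ (Kato smoothing \cite{kato}). Since $\|\psi\|^2\le N$, we obtain for every $T$
\be
2\pi\|S(p)u_T\|^2=\|\widehat{u_T}(H_1)g\|^2\le4N,\qquad \|\langle g,\psi\rangle_T-\Sigma(p)u_T\|\le3\sqrt{2MN}.\label{apriori}
\ee
Indeed, the last difference is $0$ for $t<0$, $\langle g,e^{itH_1}\psi(0)\rangle$ on $[0,T]$, and $-i\langle g,e^{itH_1}\widehat{u_T}(H_1)g\rangle$ for $t>T$.

From now on, $O(1)$ denotes a number, or a function in $L^2(\mathbb R)$, that is bounded uniformly in $T$. The bound may depend on $s$, $\chi$ and $N$. Let $U=u$ on $[0,T]$, continued linearly to zero over one time unit on each side. Continue $\epsilon(t)=\epsilon(\rho(t))$ outside $[0,T]$ by its end values. Equations (\ref{split}) and (\ref{apriori}) give
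\be
D(p)U=\epsilon U+O(1),\qquad F(p)U=O(1)\quad\text{whenever }|F|\le{\rm const}\times S.\label{reduced}
\ee

\smallskip
{\em Time-dependent frequency}.\ We need to compare $F(p)$ with multiplication by $F(\Omega(t))$. Let $J$ be a compact interval, and let $F$ be bounded on $\mathbb R$ and $C^3$ on a fixed neighborhood of $J$. Let $|F|_J$ be $\sup|F|$ plus the $C^3$ norm on that neighborhood, and define
\be
F_1(\omega,\lambda)=\frac{F(\omega)-F(\lambda)}{\omega-\lambda},\qquad F_2=\partial_\lambda F_1 .
\ee
Taylor's formula gives $|\partial_\lambda^jF_1|\le c|F|_J/(1+|\omega|)$ for $\lambda\in J$ and $j\le2$. Here and below $c$ depends only on $J$ and its neighborhood.

Take $v\in H^1(I)$ with $I=[t_1,t_2]$, a Lipschitz function $\Omega:I\to J$, and put $y=(p-\Omega)v$. Writing $F(\omega)-F(\Omega)=(\omega-\Omega)F_1$ and integrating by parts,
\be
\int_Ie^{-i\omega t}[F(\omega)-F(\Omega)]v\,dt=i\Big[e^{-i\omega t}F_1(\omega,\Omega)v\Big]_{t_1}^{t_2}+\int_Ie^{-i\omega t}\big[F_1(\omega,\Omega)y-iF_2(\omega,\Omega)v\dot\Omega\big]dt.\label{identity}
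\ee
For any $\lambda_0\in J$, write $F_j(\omega,\Omega(t))=F_j(\omega,\lambda_0)+\int_{\lambda_0}^{\Omega(t)}\partial_\lambda F_j(\omega,\lambda)\,d\lambda$. At fixed $\lambda$ the integrand is a multiplier composed with an indicator function of $t$. Therefore the two operators acting on $y$ and $v\dot\Omega$ in Eq.~(\ref{identity}) are
\be
F_j(p,\lambda_0)+\big(\text{an operator of norm}\le c|F|_J\sup|\Omega-\lambda_0|\big),\qquad j=1,2.\label{frozen}
\ee
In particular,
\be
\|F(p)v_I-F(\Omega)v_I\|\le c|F|_J\big(\|y_I\|+\|v_I\dot\Omega\|+\sup|v|\big).\label{adiabatic}
\ee
Passing to the limit, this also holds for $I=\mathbb R$.

\smallskip
{\em A criterion for resolution}.\ Let $\Omega(\rho)$ be real and $C^1$ on a compact interval containing all values of $\rho(t)$, and let $S$ be $C^3$ near the range of $\Omega$. Assume that for each $\rho$ in this interval either $\Omega(\rho)\in(a,2)$ or $D(\Omega(\rho))=\epsilon(\rho)$. We claim that
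\be
y\equiv(p-\Omega(\rho))u\in L^2(0,\infty)\quad\Longrightarrow\quad\text{the solution resolves}.\label{criterion}
\ee

Since $\dot\rho=-2\,\im(\bar uy)$, we also have $\dot\Omega\in L^2$. Equations (\ref{apriori}) and (\ref{adiabatic}) with $F=S$ give $S(\Omega)u\in L^2(0,\infty)$. This function is uniformly continuous, so it tends to zero. Equations (\ref{identity}) and (\ref{frozen}) now show that $S\,\widehat{u_t}-ie^{-i\omega t}S_1(\omega,\Omega(t))u(t)$ converges in $L^2(d\omega)$ as $t\to\infty$.

Embed $\mathcal K$ isometrically in $L^2(\mathbb R)$ by $h(H_1)g\mapsto Sh$. By Eq.~(\ref{split}), the component of $\psi(t)$ in $\mathcal K$ is
\be
e^{i\omega t}\eta(\omega)-u(t)\,S_1(\omega,\Omega(t))+o(1)\label{profile}
\ee
for a fixed $\eta\in L^2$, and the other component evolves freely. The functions $S_1(\cdot,\Omega)$ form a compact subset of $L^2$. By the Riemann--Lebesgue lemma the two terms in Eq.~(\ref{profile}) are asymptotically orthogonal. Conservation of $N$ then forces $\rho\,[1+\int S_1(\omega,\Omega(\rho))^2d\omega]$ to converge.

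Let $\rho_*>0$ be a limit point of $\rho(t)$ and put $\lambda=\Omega(\rho_*)$. Then $S(\lambda)=0$, so $D(\lambda)=\epsilon(\rho_*)$, and $-S_1=S(\omega)/(\lambda-\omega)$ represents the vector $(\lambda-H_1)^{-1}g$. Hence
\be
\phi=\sqrt{\rho_*}\,\big[\delta+(\lambda-H_1)^{-1}g\big]\label{phi}
\ee
is a bound state, and the convergent quantity tends to its power. In result (I) below we show, without using the criterion, that this power is strictly increasing in $\rho_*$. So $\rho(t)$ has only one limit point, possibly zero, and Eq.~(\ref{profile}), restricted to the band, gives Eq.~(\ref{resolve}).

\medskip
\noindent{\bf 3.\ Results}.

{\em Bound states}.\ The moments $A(r)=\int_0^\pi\xi^rm\,dk$ are beta integrals,
\be
A_{\rm bulk}(r)=\frac{\Gamma(1+2r)}{\Gamma(1+r)^2}\quad(r>-\tfrac12),\qquad A_{\rm surf}(r)=\frac{\Gamma(3+2r)}{\Gamma(2+r)\Gamma(3+r)}\quad(r>-\tfrac32),
\ee
and are infinite for other $r$. Since $\chi_+=1/A(-s)$,
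\be
\chi_+^{\rm bulk}=\begin{cases}\Gamma(1-s)^2/\Gamma(1-2s),&s<1/2,\\ 0,&s\ge1/2,\end{cases}\qquad
\chi_+^{\rm surf}=\frac{\Gamma(2-s)\Gamma(3-s)}{\Gamma(3-2s)}.\label{threshold}
\ee
Both tend to $1$ as $s\to0$. The other threshold, $\chi_-=[\int m\,dk/(4^s-\xi^s)]^{-1}$, is zero in the bulk and positive at the surface. These are the thresholds of a linear impurity, and the positivity of $\chi_+$ is known from lattice Hardy inequalities \cite{keller,gerhat}. For the nonlinear problem we have:

\smallskip
{\bf (I)} {\em There is no bound state if $|\chi|\le\chi_c$. If $|\chi|>\chi_c$ there is, up to a phase, exactly one for each finite power $0<N\le N_{\max}$, and no other. Here
\be
N_{\max}=\chi_+(\chi-\chi_+)A(-2s)\label{Nmax}
\ee
if $\chi>0$ and $s<1/4$ (bulk) or $s<3/4$ (surface), and $N_{\max}=\infty$ otherwise. All these states have $\lambda\notin[a,2]$, except that $\lambda=2$ when $N=N_{\max}$.}
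\smallskip

A stationary solution $\phi_0\delta+\psi$ satisfies $(\lambda-H_1)\psi=\phi_0g$. Since $H_1$ has no eigenvectors, $\phi_0\ne0$ and $\phi$ has the form (\ref{phi}). It is square summable exactly when the integral in Eq.~(\ref{Dprime}) is finite, which excludes $a\le\lambda<2$. The equation at the impurity site and the power are
\be
D(\lambda)=\epsilon(\rho),\qquad N=\rho\,D'(\lambda).\label{branch}
\ee
The first equation has a unique solution $\lambda=\Omega(\rho)$ off the band for $0\le\rho<\rho_c\equiv|\chi|/\chi_c-1$, and none for larger $\rho$. As $\rho$ grows, $\Omega$ moves toward the band and $D'(\Omega)\ge1$ increases, so $N$ is strictly increasing. Its limit as $\rho\to\rho_c$ is finite only if $\rho_c$ and the edge value of $D'$ are both finite. Now $D'(a)=\infty$ by Eq.~(\ref{edge}), while $D'(2)=-G'(2)/G(2)^2=\chi_+^2A(-2s)$ when $\chi_+>0$. This proves (I).

A bulk mode thus exists at every strength only if $\chi<0$ or $s\ge1/2$. For $s=0.2$, one of the cases plotted in Ref.~\cite{molina22}, Eq.~(\ref{Nmax}) shows that a bulk mode of unit power above the band requires $\chi$ to be at least about $1.44$.

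Unless stated otherwise, $\Omega(\rho)$ will be the function defined by Eq.~(\ref{branch}). For this choice, Eq.~(\ref{split}) and $\Omega'D'=-\epsilon/(1+\rho)$ give
\be
y=\langle g,\psi\rangle-\Sigma(\Omega)u,\qquad |u\dot\Omega|\le2|\epsilon|\,|y|.\label{y}
\ee

\smallskip
{\em Stability}.\ The next result needs no spectral hypothesis and no spatial decay beyond finite power.

\smallskip
{\bf (II)} {\em Let $0<s\le1$ and let $\phi$ be a bound state with $\lambda\notin[a,2]$. Solutions that start sufficiently near $\phi$ in $\ell^2$ stay arbitrarily near the orbit $\{e^{i\theta}\phi\}$ for all times, and they resolve. The same holds for $\phi=0$ if $|\chi|>\chi_c$.}
\smallskip

Let $\rho_*=|\phi_0|^2>0$, $\epsilon_*=\epsilon(\rho_*)$ and $R=(1+\rho)/(1+\rho_*)$. Up to a constant, the conserved quantity $\lambda N-\mathcal H$ equals
\be
\big\langle C,\big(\lambda-H_0-\epsilon_*|\delta\rangle\langle\delta|\big)C\big\rangle+\chi\,(R-1-\ln R).
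\ee
Both terms have the sign of $\chi$ and vanish at $\phi$. The spectrum of $H_0+\epsilon_*|\delta\rangle\langle\delta|$ consists of the band and the simple eigenvalue $\lambda$. So the first term controls the part of $C$ orthogonal to $\phi$, and the second controls $\rho-\rho_*$. This proves orbital stability.

Write $u=\sqrt\rho\,e^{i\theta}$. By orbital stability and Eq.~(\ref{model}), the quantities $\rho-\rho_*$, $\Omega-\lambda$ and $\dot\theta-\lambda$ are $o(1)$, uniformly in time, as $C(0)\to\phi$. Let $\mathcal E$ stand for any function with $\|\mathcal E\|\le o(1)\|y_T\|+O(1)$. Combining Eqs.~(\ref{apriori}) and (\ref{y}) with Eqs.~(\ref{identity}) and (\ref{frozen}) for $F=\Sigma$,
\be
[1-\Sigma_1(p,\lambda)]\,y_T+i\,\Sigma_2(p,\lambda)(u_T\dot\Omega)=\mathcal E.\label{lin}
\ee
The symbol $1-\Sigma_1=[D(\omega)-D(\lambda)]/(\omega-\lambda)$ is continuous and tends to $1$ at infinity. It never vanishes, because $D$ is nonreal inside the band and takes the value $\epsilon_*$ only at $\lambda$. Its inverse is therefore bounded. If $\phi=0$, Eq.~(\ref{lin}) holds with $\lambda=\Omega(0)$ and $|u\dot\Omega|=o(1)|y|$, so $y_T=\mathcal E$ and the criterion (\ref{criterion}) applies.

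If $\phi\ne0$ we first remove the phase, in the spirit of Ref.~\cite{beceanu}. Extend $\theta$ outside $[0,T]$ with slope $\lambda$. If $F(p)$ has a Schwartz kernel $k(t)$, then $e^{-i\theta}F(p)e^{i\theta}-F(p+\lambda)$ has norm at most $\sup|\dot\theta-\lambda|\int|tk(t)|dt$. By uniform approximation this norm is $o(1)$ for every continuous $F$ vanishing at infinity, in particular for $\Sigma_1$ and $\Sigma_2$. Put $w=ie^{-i\theta}y_T$, so that $e^{-i\theta}u_T\dot\Omega=2\rho\,\Omega'(\rho)\,\re w$. Equation (\ref{lin}) becomes
\be
w+2\rho_*\Omega'(\rho_*)\,h(p)\,\re w=\mathcal E,\qquad h(\nu)=\frac{-\Sigma_2}{1-\Sigma_1}(\lambda+\nu,\lambda)=\frac1\nu-\frac{D'(\lambda)}{D(\lambda+\nu)-\epsilon_*},\label{w}
\ee
where $h$ is continuous and vanishes at infinity. The real part of this equation is $L(p)\,\re w=\mathcal E$, with
\be
L(\nu)=1+\frac{\rho_*}{1+\rho_*}\left[\frac{\epsilon_*}{D(\lambda+\nu)-\epsilon_*}+\frac{\epsilon_*}{\overline{D(\lambda-\nu)}-\epsilon_*}\right].
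\ee

We claim that $L$ has no real zero. Since $L(-\nu)=\overline{L(\nu)}$, take $\nu>0$. Take also $\chi>0$, the other sign being the mirror image. The first term in the bracket is positive, and there are three cases.
\begin{itemize}
\item If $\lambda-\nu\ge2$, concavity gives $D(\lambda+\nu)-\epsilon_*\le\epsilon_*-D(\lambda-\nu)$, so $L\ge1$. By continuity this includes $\nu=0$.
\item If $a<\lambda-\nu<2$, then $\im L\ne0$.
\item If $\lambda-\nu\le a$, then $D(\lambda-\nu)\le0$. The second term is at least $-1$, and $L>1/(1+\rho_*)$.
\end{itemize}
As $L\to1$ at infinity, $1/L$ is bounded. Thus $\re w=\mathcal E$, and then $w=\mathcal E$ by Eq.~(\ref{w}). This gives $\|y_T\|=O(1)$, and (II) follows from (\ref{criterion}).

\smallskip
{\em Arbitrary excitations}.\ We now come to the main result.

\smallskip
{\bf (III)} {\em For each $\chi>0$ there is $s_0(\chi)>0$ such that, for $s<s_0(\chi)$, every solution in $\ell^2$ resolves.}
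\smallskip

The bound $s_0$ is independent of the power. Since $\chi_+\to1$, for $\chi>1$ and small $s$ this is a statement about an equation with a whole branch of stable bound states. The idea of the proof is that frequencies below the band are suppressed by a sign, because $D\le0<\epsilon$ there, while frequencies above it feel only a small and smooth self-energy $\Sigma$.

In the proof, $B$ denotes constants that depend only on $\chi$. The letter $\kappa$ denotes constants that depend only on $\chi$ and $s$ and tend to zero with $s$. All dependence on $N$ is in the $O(1)$ terms.

\emph{Step 1: splitting the frequencies.} Let $\Pi$ be the projection on frequencies $\omega\le5/4$. Fix a smooth function $\beta$ with $\beta=0$ for $\omega\le3/2$ and $\beta=1$ for $\omega\ge7/4$. Define
\be
f=\epsilon U,\qquad U_-=\Pi U,\qquad U_+=(\beta G)(p)f,\qquad W=(p-a)^{-1}U_+ .
\ee
Saturation gives $|f|\le\chi/2$. By Eq.~(\ref{smalls}) and the bounds $|G^{(j)}(\omega)|\le(\omega-2)^{-j-1}$ for $\omega>2$ and $j=0,1$, the symbols $\beta G$ and $\beta G/(\omega-a)$ are bounded in $H^1$ uniformly for small $s$. Their kernels are then bounded in $L^1$, so
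\be
\sup|U_+|+\sup|W|\le B.
\ee
The function $\omega\beta G$ is bounded, and $S>0$ on $[5/4,7/4]$. Equation (\ref{reduced}) therefore gives
\be
U=U_-+U_++O(1),\qquad f=\Pi f+\beta(p)f+O(1),\label{decomp}
\ee
and the time derivative of the first remainder is also $O(1)$.

Let $D_-(\omega)=D(\min\{\omega,a\})\le0$. We shall estimate the three finite quantities
\be
X=\|\sqrt\epsilon\,U_-\|,\qquad Y=\big\||D_-(p)|^{1/2}U_-\big\|,\qquad Z=\|\dot\epsilon/\sqrt\epsilon\|.
\ee
The part of $\epsilon$ with frequencies $|\omega|>1/5$ has norm at most $5\|\dot\epsilon\|\le BZ$. The rest of $\epsilon$ cannot move a frequency from $[3/2,\infty)$ into $(-\infty,5/4]$. Consequently
\be
\|\Pi(\epsilon U_+)\|+\|\Pi(\epsilon W)\|\le BZ,\qquad \|\Pi f\|\le B(X+Z)+O(1).\label{gap}
\ee

\emph{Step 2: low frequencies.} By Eq.~(\ref{edge}), on $[a,5/4]$ both $\omega-a$ and $|\Sigma(\omega)-\Sigma(a)|$ are bounded by a multiple of $S$. Equations (\ref{reduced}), (\ref{below}) and (\ref{gap}) then give
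\be
D_-(p)U_-=\Pi f+O(1),\qquad \|(p-a)U_-\|\le B(X+Z)+O(1).\label{low}
\ee
Take the scalar product of the first equation with $U_-$. Since $\epsilon\ge\chi/(1+N)$, we have $\|U_-\|\le O(1)X$, and so
\be
X^2+Y^2\le|\langle U_-,\epsilon U_+\rangle|+O(1)X .
\ee
Insert $U_+=(p-a)W$ and integrate by parts:
\be
\langle U_-,\epsilon U_+\rangle=\langle-i\dot\epsilon\,U_-,W\rangle+\langle(p-a)U_-,\Pi(\epsilon W)\rangle .
\ee
The first term has modulus at most $BZX$, and the second is bounded by Eqs.~(\ref{gap}) and (\ref{low}). Thus $X^2+Y^2\le BZ(X+Z)+O(1)(X+Z)$, which implies
\be
X+Y\le BZ+O(1).\label{XY}
\ee
Let $q_-=[\Sigma(p)-\Sigma(a)]U_-$. The last inequality in Eq.~(\ref{below}), with $e_0-a\to0$, gives
\be
\|q_-\|\le\sqrt{e_0-a}\;Y+O(1)\le\kappa Z+O(1).\label{qminus}
\ee

\emph{Step 3: high frequencies.} Let $\Sigma_+$ be $\re\Sigma$ times a fixed smooth cutoff that equals $0$ for $\omega\le5/4$ and $1$ for $\omega\ge3/2$. Its $C^3(\mathbb R)$ norm is at most $\kappa$, by Eq.~(\ref{smalls}). In this proof we define $\Omega(\rho)$ for all $\rho\ge0$ by
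\be
\Omega-e_0-\Sigma_+(\Omega)=\epsilon(\rho).\label{Omega}
\ee
For small $s$ the left side has slope at least $1/2$ and vanishes at $e_0$. So $a<e_0<\Omega\le\chi+2$ and $|\dot\Omega|\le2|\dot\epsilon|$. When $\Omega\ge2$, Eq.~(\ref{Omega}) reads $D(\Omega)=\epsilon$. Since $S\in C^3((a,\infty))$, this $\Omega$ is admissible in (\ref{criterion}).

On the support of $\beta$ we have $\Sigma-\Sigma_+=i\pi S^2$, and $U_+=\beta(p)U+O(1)$. Equation (\ref{reduced}) gives $[p-e_0-\Sigma_+(p)]U_+=\beta(p)f+O(1)$. Put $y_+=(p-\Omega)U_+$ and $q_+=[\Sigma_+(p)-\Sigma_+(\Omega)]U_+$. By Eqs.~(\ref{decomp}) and (\ref{Omega}),
\be
y_+=q_++\epsilon U_--\Pi f+O(1).
\ee
Hence $\|y_+\|\le\|q_+\|+BZ+O(1)$, by Eqs.~(\ref{gap}) and (\ref{XY}). On the other hand, Eq.~(\ref{adiabatic}) with $F=\Sigma_+$, $v=U_+$ and $J=[0,\chi+2]$ gives $\|q_+\|\le\kappa(\|y_+\|+Z+1)$. Together these yield
\be
\|y_+\|\le BZ+O(1),\qquad \|q_+\|\le\kappa Z+O(1).\label{qplus}
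\ee

\emph{Step 4: closing the estimate.} On $[0,T]$, Eqs.~(\ref{apriori}) and (\ref{decomp}) give
\be
\langle g,\psi\rangle=\Sigma_+(\Omega)u+q,\qquad q=[\Sigma(a)-\Sigma_+(\Omega)]U_-+q_-+q_++O(1).
\ee
Because $\Sigma_+$ is real, $\dot\rho=-2\,\im(\bar u\langle g,\psi\rangle)=-2\,\im(\bar uq)$. Also $\dot\epsilon=-\epsilon\dot\rho/(1+\rho)$ and $2|u|\le1+\rho$, so $|\dot\epsilon|\le\epsilon|q|$. Using $|\Sigma(a)|\le e_0-a$ and Eqs.~(\ref{XY}), (\ref{qminus}) and (\ref{qplus}),
\be
Z\le\kappa X+\sqrt\chi\,\big(\|q_-\|+\|q_+\|\big)+O(1)\le\kappa Z+O(1).
\ee
Choose $s_0(\chi)$ so that the last $\kappa$ is less than one. Then $Z=O(1)$. It follows that $U_-$, $(p-a)U_-$ and $y_+$ are $O(1)$, and by Eq.~(\ref{decomp}) so is $(p-\Omega)U$. Hence $y\in L^2(0,\infty)$, and (\ref{criterion}) proves (III).

Two further regimes can be treated at every exponent.

\smallskip
{\bf (IV)} {\em Let $0<s\le1$. If $|\chi|<\chi_c$, every solution resolves with $\phi=0$. If $|\chi|\ge(1+N)(8+27M)$, every solution of power $N$ resolves.}
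\smallskip

The first statement follows from a version of the circle criterion of control theory \cite{zames}. The values of $\epsilon(t)$ lie between $\chi/(1+N)$ and $\chi$. Call this interval $[b-r,b+r]$. It is disjoint from the values of $D$ outside $(a,2)$. By continuity there are $r'>r$ and $K$ with $|D-b|^2+KS^2\ge r'^2$ on $\mathbb R$. Equation (\ref{reduced}) gives
\be
r'\|U\|\le\|(\epsilon-b)U\|+O(1)\le r\|U\|+O(1).
\ee
So $u\in L^2(0,\infty)$. Then $u\to0$, and $\widehat{u_t}(H_1)g$ converges in Eq.~(\ref{split}), as required.

For the second statement take $\chi>0$, the other sign being analogous. Above the band $D(\lambda)\le\lambda-e_0\le\ell+4$, where $\ell=\lambda-2$. So $\Omega(\rho)$ is defined on $[0,N]$ and stays at distance at least $d=4+27M$ from the band. Cauchy's estimates for $|\omega-\lambda|\ge\ell$, and the maximum principle inside that disk, give $|\partial_\lambda\Sigma_1|\le3M/\ell^2$ and $|\partial_\lambda\Sigma_2|\le8M/\ell^3$. Repeat the argument for Eq.~(\ref{frozen}) with $\lambda_0=+\infty$, where $\Sigma_j=0$. At fixed $\lambda$, only times with $\Omega(t)<\lambda$ contribute, and at those times $|u\dot\Omega|\le2(\ell+4)|y|$. Equations (\ref{apriori}), (\ref{identity}) and (\ref{y}) now give
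\be
\|y_T\|\le\|y_T\|\int_d^\infty\Big[\frac{3M}{\ell^2}+\frac{16M(\ell+4)}{\ell^3}\Big]d\ell+O(1)\le\frac{27M}d\,\|y_T\|+O(1).
\ee
Since $27M<d$, the criterion (\ref{criterion}) applies.

\smallskip
{\em Selftrapping}.\ At small exponents we can also identify the bound state that is selected.

\smallskip
{\bf (V)} {\em Fix $\chi\ne0$ and $N_0$. For small $s$ all solutions with $N\le N_0$ resolve, and uniformly among them, as $s\to0$,}
\be
\rho_\infty=o(1)+\begin{cases}\rho(0),&\chi<0,\\ 0,&0<\chi\le1,\\ \min\{\rho(0),\,\chi-1\},&\chi>1.\end{cases}\label{curve}
\ee

For $\chi>0$, results (I) and (III) give resolution and $\rho_\infty\le\max\{\chi/\chi_+-1,0\}$. Since $\chi_+\to1$, this settles $0<\chi\le1$.

In the other cases, put $\rho_1=N_0$ if $\chi<0$, and fix any $\rho_1\in(0,\chi-1)$ if $\chi>1$. By Eqs.~(\ref{below}) and (\ref{smalls}), for small $s$ the function $\Omega(\rho)$ of Eq.~(\ref{branch}) is defined on $[0,\rho_1]$ and tends uniformly to $1+\epsilon(\rho)$. It therefore stays in a fixed interval $J$ at a fixed distance from the band, and $|\Sigma|_J$ and $|S|_J$ tend to zero.

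Let $I$ be any bounded time interval on which $\rho\le\rho_1$. Equations (\ref{apriori}), (\ref{adiabatic}) and (\ref{y}) give
\be
\|y_I\|\le c|\Sigma|_J\big[(1+2|\chi|)\|y_I\|+\sqrt{N_0}\big]+3\sqrt{2MN_0}.
\ee
So $\|y_I\|=o(1)$, uniformly in $I$. Since $S(\Omega)=0$ on $I$, Eq.~(\ref{adiabatic}) gives $\|S(p)u_I\|=o(1)$. By Eq.~(\ref{split}), $\|\psi\|$ changes by $o(1)$ across $I$, and so does $\rho=N-\|\psi\|^2$.

For $\chi<0$ every interval qualifies, which gives both resolution and Eq.~(\ref{curve}). For $\chi>1$ we obtain $\rho(t)\ge\min\{\rho(0),\rho_1\}-o(1)$ at all times. If $\rho(t)$ never exceeds $\rho_1$, then $\rho_\infty=\rho(0)+o(1)$. Otherwise $\rho(0)\ge\rho_1-o(1)$ and $\rho_1-o(1)\le\rho_\infty\le\chi-1+o(1)$. Letting $\rho_1\uparrow\chi-1$ proves (V).

The single-site excitation of Ref.~\cite{molina22} has $\rho(0)=1$, and Eq.~(\ref{curve}) is then the curve stated in the abstract. On the other hand $|\dot\rho|\le\|g\|N\to0$, so on any fixed time window the excitation does stay confined as $s\to0$, as found there. For $0<\chi<2$ the limits $s\to0$ and $t\to\infty$ therefore do not commute. The reason is that the band tends to $[1,2]$, not to a point. Almost all its states gather near $1$, but the remaining ones drain the impurity for as long as its frequency, close to $1+\epsilon(\rho)$, lies below $2$.

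\medskip
\noindent{\bf 4.\ Conclusions}.\\
We have proved that a saturable impurity of positive strength, in a lattice with a sufficiently small fractional exponent, turns every excitation of finite power into at most one bound state plus free radiation. This holds in the bulk and at the surface. In particular, no localized quasiperiodic or chaotic motion survives in this regime.

For every exponent, the bound states form at most one branch, and all its members off the band are asymptotically stable. For $\chi>0$, fractionality changes this branch qualitatively. In the bulk a threshold strength appears for $s<1/2$ and a maximum power for $s<1/4$. At the surface the maximum power appears for $s<3/4$. As $s\to0$, the trapped intensity follows the piecewise linear law (\ref{curve}).

The method gives no rate of convergence, and we have not computed $s_0(\chi)$. Resolution for data far from the bound states remains open outside the ranges of (III)--(V), in particular for unbounded power when $\chi<-\chi_-$. Our surface results concern the operator defined by the method of images. Truncating the fractional kernel at the boundary gives a different operator, which we have not treated.

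\end{document}
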